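# Short proofs of the pair criterion for the Colmez conjecture and of the Colmez–Yuan–Zhang height comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao's *Towards the Colmez Conjecture* has two main theorems. The first reduces the Colmez conjecture to partial CM types with two elements. The second compares Colmez's period height with the height of Yuan and Zhang. We give short proofs of both. The first follows from the fact that a quadratic form with equal diagonal coefficients vanishes on $\{\pm1\}^g$ if and only if it vanishes on all $\pm e_i\pm e_j$. The averaged Colmez theorem is not needed. The second follows from the fact that the two heights are degrees of two lattices in one hermitian line. We also correct the explicit formula printed in the first theorem.

## 1. Introduction

### 1.1. Notation

Let $E$ be a CM field of degree $2g$, with maximal real subfield $F$ and discriminant $d_E$. Let $K\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ containing the conjugates of $E$. Put $G=\operatorname{Gal}(K/\mathbb Q)$ and $H=\operatorname{Hom}(E,K)$, and let $c\in G$ be complex conjugation. The involution $\rho\mapsto\bar\rho=c\rho$ of $H$ commutes with $G$.

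For a fractional ideal $\mathfrak a$ of $K$ and a hermitian line bundle $\mathcal L$ over $\mathcal O_K$, put
$$\ell(\mathfrak a)=\frac{\log N\mathfrak a}{|G|},\qquad \deg\mathcal L=\frac1{|G|}\Big(\log[\mathcal L:\mathcal O_Kl]-\sum_{s\in G}\log\|l\|_s\Big)\quad(0\ne l\in\mathcal L).$$
Thus $\deg(\mathfrak a\mathcal L)=\deg\mathcal L-\ell(\mathfrak a)$.

For $S\subset H$, let $\mathfrak D_S$ be the discriminant over $\mathcal O_K$ of the image of $\mathcal O_K\otimes_{\mathbb Z}\mathcal O_E$ in $K^S$. Define $d_S$ by $\log d_S=\ell(\mathfrak D_S)$. For $\tau\in H$, let $a_{S,\tau}$ be the indicator function of $\{s\in G:s\tau\in S\}$.

For a function $a$ on $G$, expand its average under conjugation in irreducible characters as $a^0=\sum m_\chi\chi$. Put
$$\mu(a)=\sum m_\chi\log f_\chi,$$
where $f_\chi$ is the Artin conductor. This is $\mu_{\rm Art}(a^0)$ in [Z].

Let $\mathcal{CM}$ be the space of locally constant functions $a:\operatorname{Gal}(\mathbb Q^{\rm CM}/\mathbb Q)\to\mathbb Q$ for which $a(s)+a(cs)$ is constant. For such $a$, the only characters in $a^0$ are the trivial one and *odd* ones, meaning $\chi(c)=-\chi(1)$. Their $L$-functions are finite and nonzero at $0$, and we put
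$$Z(a)=\sum m_\chi\frac{L'}{L}(\chi,0).$$

### 1.2. The heights

Let $\Phi\subset H$ be a CM type. For $K$ large enough there is an abelian scheme $\mathcal A/\mathcal O_K$ with an action of $\mathcal O_E$ of type $\Phi$. Put
$$M=H^1_{\rm dR}(\mathcal A/\mathcal O_K),\qquad M\otimes_{\mathcal O_K} K=\bigoplus_{\rho\in H}V_\rho,\qquad M_\rho=M\cap V_\rho ,$$
where $V_\rho$ is the line on which $E$ acts through $\rho$. Let $\Omega\subset M$ be the module of invariant differentials. Primes denote the same objects for the dual $\mathcal A^t$, which has type $\bar\Phi$ for the transposed action. We use three standard facts about abelian schemes [BBM, §§2.5, 5.1].

* **(F1)** The $\mathcal O_K$-modules $M$ and $M/\Omega=H^1(\mathcal A,\mathcal O)$ are projective. Hence $\Omega=M\cap\bigoplus_{\rho\in\Phi}V_\rho$.
* **(F2)** There is a functorial perfect pairing $\langle\ ,\ \rangle:M\times M'\to\mathcal O_K$. Up to sign, it induces the usual duality between $M/\Omega=\operatorname{Lie}\mathcal A^t$ and $\Omega'$. By functoriality it identifies $V'_\rho$ with $V_\rho^\vee$.
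* **(F3)** If $k$ is a residue field of $\mathcal O_K$ of characteristic $p$, then $M\otimes k=D/pD$ functorially, where $D=H^1_{\rm crys}(\mathcal A_k/W(k))$ is finite and free over $W(k)$.

**Colmez's height** [C1, Lemme II.2.9]. For $\tau\in H$, give $\mathcal C=M_\tau\otimes M_{\bar\tau}^\vee$ the norms
$$\|\omega\otimes\xi^\vee\|_s=\Big|\int_u\omega^s\Big/\int_u\xi^s\Big| .$$
Here $\omega\in V_\tau$, $\xi\in V_{\bar\tau}$ and $u\in H_1(\mathcal A^s(\mathbb C),\mathbb Q)$ are nonzero, and $\xi^\vee(\xi)=1$. With the sign convention of [Z], Colmez's definition reads term by term as
$$ht(\Phi,\tau)=\tfrac12\deg\mathcal C-\tfrac12\log2\pi. \tag{1}$$

**The Yuan–Zhang height** [YZ, §§2.1–2.2]. For $\tau\in\Phi$, put $\mathcal W=\Omega\otimes_{\mathcal O_K\otimes\mathcal O_E,\tau}\mathcal O_K$, and define $\mathcal W'$ in the same way from $\Omega'$ and $\bar\tau$. Give $\mathcal N=\det\mathcal W\otimes\det\mathcal W'$ the norms $\|\omega\otimes\eta\|_s=|\langle\overline{\omega^s},\eta^s\rangle|$. Then
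$$h(\Phi,\tau)=\tfrac12\deg\mathcal N .$$
The cited sources show that both heights depend only on $(\Phi,\tau)$.

**Partial CM types** [Z, Definition 1.4]. A partial CM type is a subset $\phi\subset H$ disjoint from $\bar\phi$. We call it a *pair* if $|\phi|=2$. Put $\Sigma=\phi\cup\bar\phi$ and
$$A_\phi(s)=|\phi\cap s\phi|+\tfrac14|\Sigma\setminus s\Sigma|,\qquad h(\phi)=ht(A_\phi)-\tfrac12\mu(A_\phi).$$
(Zhao counts the second term of $A_\phi$ in $\operatorname{Hom}(F,\mathbb R)$, so his coefficient is $\frac12$.)

This definition rests on Colmez's theorem [C1, Théorème II.2.10]. It gives a linear form $ht$ on $\mathcal{CM}$, depending only on $a^0$, with $ht(a_{\Phi,\tau})=ht(\Phi,\tau)$. It also says that for a full CM type, $h(\Phi)$ is the Faltings height of $\mathcal A$ for the metric $\|\alpha\|^2=|\int\alpha\wedge\bar\alpha|$. The **Colmez conjecture** for $\Phi$ is
$$h(\Phi)=-Z(A_\Phi)-\tfrac12\mu(A_\Phi).$$

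### 1.3. The theorems

**Theorem A** ([Z, Theorem 1.5], corrected and extended to all $E$). *Take $K$ to be the Galois closure of $E$. The Colmez conjecture holds for every CM type of every CM subfield of $E$ if and only if every pair $\phi=\{\sigma,\tau\}$ satisfies*
$$\begin{aligned}h(\phi)={}&-\frac1{|G|}\sum_{\chi\ \rm odd}\ \sum_{x\sigma=\tau}\big(\chi(x)+\chi(x^{-1})\big)\frac{L'}{L}(\chi,0)-\frac1g\frac{L'}{L}(\chi_{E/F},0)\\&-\frac1{4g}\log|d_E|+\frac12\log d_\phi-\frac18\log d_\Sigma-\log2\pi .\end{aligned}\tag{2}$$
*Here $\chi$ runs over the odd irreducible characters of $G$, and $x$ over the elements of $G$ with $x\sigma=\tau$.*

Zhao assumes that $E/\mathbb Q$ is Galois, in which case $|G|=2g$ and $x$ is unique. The right side printed in [Z] differs from (2), and §5 shows that it cannot be correct.

**Theorem B** ([Z, Theorems 1.7 and 4.1]). *For every CM field $E$, CM type $\Phi$ and $\tau\in\Phi$,*
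$$h(\Phi,\tau)=ht(\Phi,\tau)+\frac12\log2\pi+\frac1{4g}\log|d_E|-\mu(a_{\Phi,\tau}).$$

### 1.4. What was known and what is new

Both results are due to Zhao, and his are the simplest earlier proofs that I know. The recent preprint [T], of which I have seen only an excerpt, uses complex and $p$-adic periods to compare Colmez's height with a height attached to CM tori.

Zhao's proof of Theorem A uses the averaged Colmez theorem of Andreatta–Goren–Howard–Madapusi Pera [AGHM] and Yuan–Zhang [YZ]. It also uses Colmez's local conductor formulas [C1, I.2.4, I.2.6].

His proof of Theorem B expands both heights in periods of $\mathcal A$ and $\mathcal A^t$, using dual bases for the Weil pairing. It then applies Colmez's period relation [C1, II.2.13], including the valuation of its algebraic factor at every prime. It ends by inverting a Vandermonde matrix and applying the same conductor formulas.

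The simplifications here are as follows.

1. **Theorem A is proved without the averaged Colmez theorem.** For $g\ge2$, each side of the equivalence says that one quadratic form is zero.
2. **Theorem B is proved without any period relation.** We show that $\mathcal N$ is isometric to $\mathcal C$ multiplied by an explicit ideal. This statement, (9) below, is stronger than the equality of degrees.
3. **One lemma gives every conductor and discriminant term in both theorems.** We start from the definition of the Artin conductor, so Colmez's local formulas are not needed.

No result of [Z] is used.

Several ingredients have precedents. The functions $b_{\sigma,\tau}$ of §3 appear in [Z] and in Colmez's note [C2], which determines the span of all the $A_\Phi^0$. Parenti [P] gives a related reduction for unitary CM fields. Lemma 1(a) is a global form of a lemma of Tate [S, IV §1, Proposition 3]. Lemma 2 is [C1, Lemme II.1.2], and we include the standard proof. That lemma and local generation by one element are also used in [Z].

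## 2. Conductors and congruence ideals

For $1\ne s\in G$, let $I_s\subset\mathcal O_K$ be the ideal generated by all $sy-y$ with $y\in\mathcal O_K$.

Let $\mathfrak P\mid p$ have decomposition group $G_{\mathfrak P}$ and residue degree $f$. Then $v_{\mathfrak P}(I_s)$ is the ramification number $i_{G_{\mathfrak P}}(s)$ for $s\in G_{\mathfrak P}$, and is zero otherwise. So the definition of the Artin conductor [S, VI §§2–3] is
$$v_p(f_\chi)=\frac f{|G_{\mathfrak P}|}\sum_{s\ne1}\big(\chi(1)-\chi(s)\big)v_{\mathfrak P}(I_s).$$
Average over the $|G|/|G_{\mathfrak P}|$ primes above $p$, multiply by $\log p$, and sum over $p$. This gives
$$\mu(a)=\sum_{s\ne1}\big(a(1)-a(s)\big)\,\ell(I_s) \tag{3}$$
when $a$ is a character. It then holds for every function $a$ on $G$, by linearity and because $\ell(I_s)$ depends only on the conjugacy class of $s$.

Put $B=\mathcal O_K\otimes_{\mathbb Z}\mathcal O_E$, and view each $\rho\in H$ as an $\mathcal O_K$-algebra map $B\to\mathcal O_K$. For $S\subset H$ and $\tau\notin S$, put
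$$J_S=\bigcap_{\rho\in S}\ker\rho,\qquad \mathfrak c(\tau,S)=\tau(J_S)\subset\mathcal O_K .$$
In the next lemma, $E$ may be any number field whose conjugates lie in $K$.

**Lemma 1.** *We have*
$$\text{(a)}\quad\mathfrak c(\tau,S)=\prod_{s\in G,\ s\tau\in S}I_s,\qquad\qquad\text{(b)}\quad\mathfrak D_S=\prod_{\rho\in S}\mathfrak c(\rho,S\setminus\{\rho\}).$$

*Proof.* Let $R$ be the strict henselization of $\mathcal O_K$ at a nonzero prime, and $\bar k$ its residue field. Our constructions commute with the flat base change to $R$, and equality of ideals can be checked over these rings.

The algebra $\bar k\otimes\mathcal O_E$ is a product of algebras $\bar k[T]/(T^e)$. Since $\bar k$ is infinite, it is generated by one element. By Nakayama's lemma, $R\otimes\mathcal O_E=R[t]$ for some $t$. The elements $t_\rho=\rho(t)$ are then distinct, so a polynomial vanishes at all $t_\rho$ with $\rho\in S$ exactly when it is divisible by $P_S=\prod_{\rho\in S}(T-t_\rho)$. Hence, over $R$,
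$$J_S=(P_S(t)),\qquad B/J_S=R[T]/(P_S),\qquad \mathfrak c(\tau,S)=\prod_{\rho\in S}(t_\tau-t_\rho)R. \tag{4}$$
Part (b) is now the formula for the discriminant of $P_S$.

By (4), $\mathfrak c(\tau,S)=\prod_{\rho\in S}\mathfrak c(\tau,\{\rho\})$. If $E=K$, then $\ker s$ is generated by the elements $1\otimes y-sy\otimes1$, so $\mathfrak c(1,\{s\})=I_s$. This proves (a) when $E=K$ and $\tau=1$.

In general, use the flat map $1\otimes\tau:B\to\tilde B=\mathcal O_K\otimes\mathcal O_K$, and put $\tilde S=\{s:s\tau\in S\}$. The ideals $J_S\tilde B$ and $J_{\tilde S}$ have the same span in $\tilde B\otimes\mathbb Q=K^G$, namely the functions vanishing on $\tilde S$. Both have torsion-free quotient in $\tilde B$, the first by flatness. So they are equal. Applying the multiplication map $\tilde B\to\mathcal O_K$ gives $\mathfrak c(\tau,S)=\mathfrak c(1,\tilde S)$, which proves (a). ∎

Return to the CM field $E$. For $\tau\in S$ we obtain
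$$\ell\big(\mathfrak c(\tau,H\setminus S)\big)=\mu(a_{S,\tau}),\qquad \ell\big(\mathfrak c(\tau,H\setminus\{\tau\})\big)=\frac{\log|d_E|}{2g}. \tag{5}$$
The first identity is (a) combined with (3). The second is (b) for $S=H$, since $\mathfrak D_H=d_E\mathcal O_K$ and the $2g$ factors are Galois conjugate.

Put $N_S(s)=|S\cap sS|=\sum_{\tau\in S}a_{S,\tau}(s)$. By (a),
$$\mathfrak c(\tau,H\setminus S)\,\mathfrak c(\tau,S\setminus\{\tau\})=\mathfrak c(\tau,H\setminus\{\tau\}).$$
Apply $\ell$ and sum over $\tau\in S$. By (5) and (b),
$$\mu(N_S)+\log d_S=\frac{|S|}{2g}\log|d_E|. \tag{6}$$

## 3. Proof of Theorem A

Consider the linear form $\Delta=ht+Z$ on $\mathcal{CM}$. The Colmez conjecture for $\Phi$ says that $\Delta(A_\Phi)=0$.

Exchanging $\tau$ and $\bar\tau$ replaces $\mathcal C$ by its dual. Since $a_{\Phi,\tau}+a_{\Phi,\bar\tau}=1$, equation (1) gives $ht(1)=-\log2\pi$. Also $Z(1)=\zeta'(0)/\zeta(0)=\log2\pi$. So $\Delta(1)=0$.

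Let $b_{\sigma,\tau}(s)$ be $1$ if $s\sigma=\tau$, be $-1$ if $s\sigma=\bar\tau$, and be $0$ otherwise. This function lies in $\mathcal{CM}$ and changes sign when either index is conjugated. Since $N_\Sigma(s)=2|\phi\cap s\phi|+2|\bar\phi\cap s\phi|$, we have
$$A_\phi=\frac{|\phi|}2+N_\phi-\frac14N_\Sigma=\frac{|\phi|}2+\frac12\sum_{\sigma,\tau\in\phi}b_{\sigma,\tau}. \tag{7}$$

### Step 1. The equivalence

Suppose $g\ge2$, and fix a CM type $\{\tau_1,\dots,\tau_g\}$. Encode a partial CM type $\phi$ by $v\in\{0,\pm1\}^g$, where $v_i=1$ if $\tau_i\in\phi$, $v_i=-1$ if $\bar\tau_i\in\phi$, and $v_i=0$ otherwise. By (7),
$$\Delta(A_\phi)=q(v):=\frac12\sum_{i,j}\Delta(b_{\tau_i,\tau_j})v_iv_j=\alpha\sum_iv_i^2+\sum_{i<j}\beta_{ij}v_iv_j .$$
The diagonal coefficients are equal because $G$ is transitive on $H$, so all the $b_{\tau_i,\tau_i}$ have the same average under conjugation.

* On full CM types, $q$ is the function $g\alpha+\sum_{i<j}\beta_{ij}v_iv_j$ on the group $\{\pm1\}^g$. The functions $1$ and $v_iv_j$ are distinct characters of this group, hence linearly independent. So $q$ vanishes on all full types if and only if $q=0$.
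* On pairs, $q$ takes the values $2\alpha\pm\beta_{ij}$. So $q$ vanishes on all pairs if and only if $q=0$.

Thus the conjecture holds for all CM types of $E$ if and only if $\Delta(A_\phi)=0$ for all pairs $\phi$.

Subfields add no condition. If $\Phi_0$ is a CM type of a CM subfield $E_0$, its preimage $\Phi\subset H$ is a CM type of $E$, and $A_\Phi=[E:E_0]A_{\Phi_0}$.

If $g=1$ there are no pairs, and the theorem only asserts the Colmez conjecture for imaginary quadratic fields. That is the classical Chowla–Selberg formula [CS].

### Step 2. The explicit formula

Let $\phi=\{\sigma,\tau\}$ be a pair. The equation $\Delta(A_\phi)=0$ means $h(\phi)=-Z(A_\phi)-\frac12\mu(A_\phi)$. It remains to check that this is (2).

By (6) and the first expression in (7),
$$\mu(A_\phi)=\frac1{2g}\log|d_E|-\log d_\phi+\frac14\log d_\Sigma .$$

The sum $\sum_ib_{\tau_i,\tau_i}$ is the character of $G$ on the span of the vectors $[\tau_i]-[\bar\tau_i]$ in $\mathbb Q[H]$. This representation is $\operatorname{Ind}_F^{\mathbb Q}\chi_{E/F}$. Hence $b_{\sigma,\sigma}^0=b_{\tau,\tau}^0=\frac1g\operatorname{Ind}_F^{\mathbb Q}\chi_{E/F}$.

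The coefficient of an irreducible character $\chi$ in $b^0_{\sigma,\tau}$ is
$$\frac1{|G|}\sum_{x\sigma=\tau}\big(\chi(x^{-1})-\chi(x^{-1}c)\big).$$
As $c$ is central, this equals $\frac2{|G|}\sum_{x\sigma=\tau}\chi(x^{-1})$ for odd $\chi$ and is zero otherwise. For $b_{\tau,\sigma}$, replace $\chi(x^{-1})$ by $\chi(x)$. The second expression in (7) therefore gives
$$A_\phi^0=1+\frac1g\operatorname{Ind}_F^{\mathbb Q}\chi_{E/F}+\frac1{|G|}\sum_{\chi\ \rm odd}\ \sum_{x\sigma=\tau}\big(\chi(x)+\chi(x^{-1})\big)\chi .$$
So $-Z(A_\phi)-\frac12\mu(A_\phi)$ is the right side of (2). ∎

## 4. Proof of Theorem B

Take $K$ and $\mathcal A$ as in §1.2.

**Lemma 2.** *The $B$-modules $M$ and $M'$ are locally free of rank one.*

*Proof.* In (F3), $D$ is a finite module without $p$-torsion over $W(k)\otimes\mathcal O_E$. This ring is a product of discrete valuation rings, so $D$ is projective over it. Hence $M\otimes k$ is projective over $B\otimes_{\mathcal O_K}k$ for every finite residue field $k$. Since $M$ is flat over $\mathcal O_K$, the fibrewise flatness criterion [EGA, 11.3.10] shows that $M$ is flat over $B$. Its rank is one because each $V_\rho$ is a line. The same argument applies to $M'$. ∎

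By (F2), $V'_{\bar\tau}=V_{\bar\tau}^\vee$. So $\mathcal N$ and $\mathcal C$ have the same generic fibre $V_\tau\otimes V_{\bar\tau}^\vee$.

### Step 1. The metrics are equal

Choose nonzero $\omega\in V_\tau$ and $\xi\in V_{\bar\tau}$, and let $s\in G$. Complex conjugation on $H^1(\mathcal A^s(\mathbb C),\mathbb C)$ exchanges the eigenlines for $s\tau$ and $s\bar\tau$. So $\overline{\omega^s}=r\,\xi^s$ for some $r\in\mathbb C$.

Pairing this equation with $\xi^\vee$ shows that the Yuan–Zhang norm of $\omega\otimes\xi^\vee$ at $s$ is $|r|$. Integrating it over the rational cycle $u$ gives $\overline{\int_u\omega^s}=r\int_u\xi^s$. So the Colmez norm is also $|r|$.

### Step 2. The lattices differ by an ideal

Let $e_\rho$ denote projection onto the $\rho$-eigenline. Tensoring the exact sequence $0\to J_S\to B\to K^S$ with the flat module $M$ gives $M\cap\bigoplus_{\rho\notin S}V_\rho=J_SM$. For $\tau\notin S$, it follows that
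$$e_\tau\Big(M\cap\bigoplus_{\rho\notin S}V_\rho\Big)=\mathfrak c(\tau,S)\,e_\tau M. \tag{8}$$
The same holds for $M'$.

In particular, (F1) gives $\Omega=J_{\bar\Phi}M$. After base change to a ring $R$ as in Lemma 1, $M$ is free of rank one over the semilocal ring $R\otimes\mathcal O_E$, so $\Omega$ is cyclic by (4). Thus $\mathcal W\otimes R$ is a cyclic $R$-module of rank one. Hence $\mathcal W$ has no torsion, and $\mathcal W=e_\tau\Omega$. Likewise $\mathcal W'=e_{\bar\tau}\Omega'$.

Put $\mathfrak c=\mathfrak c(\tau,\bar\Phi)$ and $\mathfrak d=\mathfrak c(\tau,H\setminus\{\tau\})$. By Lemma 1(a), we also have $\mathfrak c(\bar\tau,\Phi)=\mathfrak c$. Three applications of (8) give
$$\mathcal W=\mathfrak c\,e_\tau M,\qquad M_\tau=\mathfrak d\,e_\tau M,\qquad \mathcal W'=\mathfrak c\,e_{\bar\tau}M'.$$

Finally, $M_{\bar\tau}$ is saturated in $M$, so it is a direct summand over $\mathcal O_K$. The restriction map $M'=M^\vee\to M_{\bar\tau}^\vee$ is therefore onto. In other words, $e_{\bar\tau}M'=M_{\bar\tau}^\vee$.

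So $\mathcal W=\mathfrak c\,\mathfrak d^{-1}M_\tau$ and $\mathcal W'=\mathfrak c\,M_{\bar\tau}^\vee$. With Step 1, this gives an equality of hermitian line bundles:
$$\boxed{\ \mathcal N=\mathfrak c^2\,\mathfrak d^{-1}\,\mathcal C\ } \tag{9}$$

Take degrees and use (1) and (5):
$$2h(\Phi,\tau)=\deg\mathcal C+\ell(\mathfrak d)-2\ell(\mathfrak c)=2\,ht(\Phi,\tau)+\log2\pi+\frac{\log|d_E|}{2g}-2\mu(a_{\Phi,\tau}).$$
This is Theorem B. ∎

## 5. Why the printed formula must be corrected

In [Z, Theorem 1.5], the first sum of (2) is replaced by
$$-\frac12\sum_{\text{all }\chi}\big(\chi(x)+\chi(xc)+\chi(x)^{-1}+\chi(xc)^{-1}\big)\frac{L'}{L}(\chi,0).$$
The second line of (2) is replaced by $-\frac1{8g}\log d_E+\frac14\log d_\phi-\frac18\log d_\Sigma+\log2\pi$.

Take $E=\mathbb Q(i,\sqrt3)$ and $\phi=\{1,x\}$, where $x\ne1$ fixes $i$. Every CM type of $E$ is induced from an imaginary quadratic field, so the Colmez conjecture holds for $E$ and its CM subfields. In the printed sum, the character of $\mathbb Q(\sqrt3)$ has coefficient $2$, and its $L$-function vanishes at $0$. All other terms are finite. So the printed right side is not finite, although $h(\phi)$ is.

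The discriminant terms also need correction. Here $A_\phi=1+\chi_{-4}$, so $\mu(A_\phi)=\log4$. Also $d_E=d_\Sigma=144$ and $d_\phi=3$. Our formula gives $\mu(A_\phi)=\log12-\log3$, as it should, whereas [Z, Proposition 2.9] gives $\log12-\frac12\log3$.

In this example, (2) reads
$$h(\phi)=-\frac{L'}{L}(\chi_{-4},0)-\frac12\log4-\log2\pi .$$
This is twice the Chowla–Selberg value for an elliptic curve with CM by $\mathbb Z[i]$, as required.

Zhao obtains his statement about Shimura surfaces [Z, Corollary 1.6] by substituting a separate height formula from [Z′] into his Theorem 1.5. We do not reprove that formula. The substitution should be made in (2).
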